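\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Tiles}{\mathbf P}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ch}{ch}

\title[Weighted variational bounds for Walsh series]{A short proof of the weighted variational bounds for Walsh--Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Do and Lacey on the $r$-variation of Walsh--Fourier sums in $L^p(w)$. It applies whenever $r>2$, $w\in A_q$ and $p>qr'$, a range which contains theirs. The terms of a partial sum are sorted into layers by the size of single Walsh coefficients. Each layer is pieced together from bounded martingales, and Bessel's inequality counts the pieces. The weight enters only through H\"older's inequality and the dyadic maximal theorem.
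\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an integrable function on $[0,1)$, and let $(W_k)_{k\ge0}$ be the Walsh system, which is recalled in Section~\ref{s.walsh}. Put
\[
S_Nf=\sum_{0\le k\le N}\langle f,W_k\rangle W_k ,
\]
so that $S_Nf=0$ for $N<0$. Following Carleson's work on trigonometric series \cite{Car}, Billard \cite{Bil} and Sj\"olin \cite{Sjo} showed that these sums converge almost everywhere for $f\in L^p$, $p>1$. A quantitative form of convergence is a bound for
\[
\mathcal V_rf=\sup_{M,\ N_0<\dots<N_M}\Bigl(\sum_{j=1}^M|S_{N_j}f-S_{N_{j-1}}f|^r\Bigr)^{1/r},
\]
with the usual modification for $r=\infty$.

Write $\langle g\rangle_I=|I|^{-1}\int_Ig$. A weight $w$, positive almost everywhere, belongs to $A_q$ if
\[
[w]_{A_q}=\sup_{I\text{ dyadic}}\langle w\rangle_I\,\langle w^{-1/(q-1)}\rangle_I^{q-1}<\infty .
\]
For $q=1$ the last factor is read as $\|w^{-1}\|_{L^\infty(I)}$. The main theorem of Do and Lacey is the following.

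\begin{theorem}[{\cite[Theorem 1.2]{DL}}]\label{t.DL}
Suppose that $1\le q<p<\infty$, $w\in A_q$, $2q<r\le\infty$ and $1/r<1/q-1/p$. Then
\begin{equation}\label{e.main}
\|\mathcal V_rf\|_{L^p(w)}\le C\|f\|_{L^p(w)},
\end{equation}
where $C$ depends only on $p,q,r$ and $[w]_{A_q}$.
\end{theorem}

Our argument gives more at no extra cost. Primes denote conjugate exponents.

\begin{theorem}\label{t.main}
Inequality \eqref{e.main} holds whenever $q\ge1$, $w\in A_q$, $2<r\le\infty$ and $qr'<p<\infty$.
\end{theorem}

The hypotheses of Theorem~\ref{t.DL} give $r>2$ and $1/r<(1-q/p)/q\le1-q/p$, that is, $p>qr'$. So Theorem~\ref{t.main} contains Theorem~\ref{t.DL}. It also contains \cite[Theorem 1.1]{DL}, which asserts \eqref{e.main} for $w\in A_p$ and all $r>R(p,[w]_{A_p})$. Indeed, such a weight lies in $A_q$ for some $q=q(p,[w]_{A_p})<p$ (see \cite{Muc}), and one can take $R=\max\{2,p/(p-q)\}$.

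For Fourier series, the case $r=\infty$ is due to Hunt and Young \cite{HY}, and the unweighted case to Oberlin, Seeger, Tao, Thiele and Wright \cite{OSTTW}. Di Plinio, Do and Uraltsev \cite{DDU} reached the range of Theorem~\ref{t.main} for Fourier integrals, through outer measure embeddings and sparse forms; see also Benea and Muscalu \cite{BM}. The proof in \cite{DL} linearizes the variation, selects trees by size and by density, proves a tree estimate, and concludes by restricted weak-type interpolation. The same scheme underlies the unweighted vector-valued theorems for Walsh series in \cite{HLP} and, most recently, in \cite{CJOW}.

The proof below needs no linearization, density, square function size or interpolation, and it does not assume any form of Carleson's theorem. It rests on two observations. First, on a dyadic interval $I$, the variation for $f$ exceeds that for $f1_I$ by at most four times its own minimum on $I$ (Lemma~\ref{l.local}). This reduces the theorem to one unweighted weak-type bound. Second, if the terms of the partial sums are sorted by the largest coefficient lying below them in frequency, then each layer, as a function of $N$, is a concatenation of martingale paths (Lemma~\ref{l.layer}). The martingales are bounded by construction, so their variation can be integrated directly.

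Several ideas come from earlier work. Sorting by the size of local coefficients, and counting the large ones by Bessel's inequality, goes back to \cite{Car,Bil,Sjo} and to Hunt \cite{Hun}; see also Thiele \cite{Thi}. Closest in spirit to Lemma~\ref{l.layer} are the papers of Demeter, Lacey, Tao and Thiele \cite{DLTT} and of Oberlin \cite{Obe}. They estimate a collection of trees at a fixed point, as a function of the frequency, by the number of trees and the variation along each. Lemma~\ref{l.local} is a splitting into long and short variations, as in \cite{JSW}, and the stopping time argument after it is that of Lacey \cite{Lac} and Lerner \cite{Ler}. Lemma~\ref{l.lep} is an easy case of L\'epingle's inequality \cite{Lep} for martingale transforms; we prove it by the jump counting of \cite{PX,Bou}. Our argument uses the exact localization of Walsh functions, and we make no claim about the trigonometric system.

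Apart from basic facts on Walsh functions and martingales, the only result used without proof is the dyadic maximal theorem: for every integrable weight $w$, the operator
\[
M_wg(x)=\sup_{I\ni x,\ I\text{ dyadic}}\frac1{w(I)}\int_I|g|\,w
\]
maps $L^1(w)$ to $L^{1,\infty}(w)$ with norm at most $1$, and $L^s(w)$ to itself with norm at most $s'$ for $1<s<\infty$.

\section{Walsh functions and frequency blocks}\label{s.walsh}

For $k=\sum_{i\ge0}k_i2^i$ with $k_i\in\{0,1\}$, let
\[
W_k(x)=\prod_{i\ge0}(-1)^{k_i\lfloor2^{i+1}x\rfloor}.
\]
Then $W_kW_l=W_{k\oplus l}$, where $\oplus$ is binary addition without carries. Let $\F_j$ be generated by the dyadic intervals of length $2^{-j}$, and let $\E_j$ be the conditional expectation. The functions $W_k$ with $k<2^j$ form an orthonormal basis of the $\F_j$-measurable functions.

A \emph{block of order $j$} is a set $\omega=\{l2^j,\dots,(l+1)2^j-1\}$, with $l\ge0$ an integer. Two blocks are either nested or disjoint. If $j\ge1$, the lower and upper halves of $\omega$ are denoted by $\omega^-$ and $\omega^+$. For any $\xi\in\omega$, the map $k\mapsto k\oplus\xi$ is a bijection between $\omega$ and $\{0,\dots,2^j-1\}$. Hence
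\begin{equation}\label{e.block}
f_\omega:=\sum_{k\in\omega}\langle f,W_k\rangle W_k=W_\xi\,\E_j(W_\xi f)\qquad(\xi\in\omega).
\end{equation}
Thus, on a dyadic interval $I$ of length $2^{-j}$, the function $f_\omega$ depends only on $f1_I$, and $|f_\omega|$ is the constant $|\langle W_\xi f\rangle_I|$. Also, $1_IW_\xi$ is a linear combination of the $W_k$ with $k\in\omega$.

For a sequence $h=(h_N)$ and a finite interval $J$ of integers, let $\var_Jh$ be the $r$-variation of $h$ on $J$, and put
\[
\|h\|_J=\max_{N\in J}|h_N|+\var_Jh .
\]
We write $\var h$ when $J$ is the whole index set.

\begin{lemma}\label{l.glue}
Let $1\le r<\infty$. If the index set of $h$ is partitioned into intervals $J$, then $(\var h)^r\le2^r\sum_J\|h\|_J^r$.
\end{lemma}

\begin{proof}
Take $N_0<\dots<N_M$ and consider $\sum_j|h_{N_j}-h_{N_{j-1}}|^r$. The steps inside one interval $J$ contribute at most $(\var_Jh)^r$. A step from $J$ to another interval $J'$ contributes at most $2^{r-1}(\max_J|h|^r+\max_{J'}|h|^r)$. Each interval is entered at most once and left at most once.
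\end{proof}

\section{Reduction to an unweighted estimate}\label{s.reduction}

Since $\mathcal V_rf$ decreases in $r$, we may assume $r<\infty$. Fix $\sigma$ with
\[
r'<\sigma<\min\{2,p/q\}.
\]
Fix also $n\ge1$ and $\Omega=\{0,\dots,2^n-1\}$. From now on all blocks lie in $\Omega$. Put
\[
s_N=S_{N-1}f\quad(N\in\Omega),\qquad Vf(x)=\var_\Omega s(x).
\]
The function $Vf$ is $\F_n$-measurable and increases to $\mathcal V_rf$ as $n\to\infty$. It therefore suffices to bound $V$, with constants independent of $n$. The following estimate is proved in Sections~\ref{s.decomp}--\ref{s.final}.

\begin{proposition}\label{p.weak}
There is $C=C(r,\sigma)$ such that, for all $f\in L^\sigma$ and $t>0$,
\[
|\{Vf>t\}|\le Ct^{-\sigma}\|f\|_\sigma^\sigma .
\]
\end{proposition}

To pass from this to weights we localize $V$.

\begin{lemma}\label{l.local}
If $I$ is dyadic, $|I|\ge2^{-n}$ and $x,y\in I$, then
\[
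Vf(x)\le V(f1_I)(x)+4Vf(y).
\]
\end{lemma}

\begin{proof}
Let $|I|=2^{-j}$, and let $N^*$ be the least element of the block of order $j$ containing $N$. Write $s_N=s_{N^*}+h_N$. The term $s_{N^*}(x)$ is a sum of values $f_\omega(x)$ over blocks of order $j$, so it is unchanged when $f$ is replaced by $f1_I$. Since $N^*$ is nondecreasing in $N$, the variation of this term is at most $V(f1_I)(x)$.

Let $\omega$ be a block of order $j$ with least element $\xi$. For $N\in\omega$, the function $W_\xi h_N$ is a combination of the $W_k$ with $k<2^j$, so it is constant on $I$. Hence $h_N(x)=\pm h_N(y)$, with one sign for all $N\in\omega$. As $h_\xi=0$, we get $\|h(x)\|_\omega\le2\var_\omega s(y)$. By Lemma~\ref{l.glue},
\[
\var h(x)\le4\Bigl(\sum_\omega(\var_\omega s(y))^r\Bigr)^{1/r}\le4Vf(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} from Proposition~\ref{p.weak}]
H\"older's inequality gives, for dyadic $Q$ and $g\ge0$,
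\begin{equation}\label{e.Aq}
\langle g\rangle_Q^q\le\frac{[w]_{A_q}}{w(Q)}\int_Qg^qw .
\end{equation}
Let $f\in L^p(w)$. Since $\sigma q<p$, \eqref{e.Aq} shows that $f\in L^\sigma$. Put $\alpha_Q=\langle|f|^\sigma\rangle_Q^{1/\sigma}$.

Let $Q$ be dyadic with $|Q|\ge2^{-n}$. By Proposition~\ref{p.weak}, for a large $K=K(r,\sigma)$ the set
\[
B=\{x\in Q:V(f1_Q)(x)>K\alpha_Q\}
\]
has measure at most $|Q|/4$. It is a union of dyadic intervals of length $2^{-n}$. Take the parents of the maximal dyadic intervals in $B$, and let $\ch(Q)$ consist of the maximal ones among these parents. They are disjoint subintervals of $Q$ which cover $B$. Their total length is at most $|Q|/2$, and each contains a point $y\notin B$. Lemma~\ref{l.local}, applied to $f1_Q$ with these points $y$, gives
\[
1_QV(f1_Q)\le4K\alpha_Q1_Q+\sum_{I\in\ch(Q)}1_IV(f1_I).
\]
Iterate this, starting from $[0,1)$. The process ends because all the intervals have length at least $2^{-n}$. We obtain a finite family $\mathcal S$ with
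\[
Vf\le4K\sum_{Q\in\mathcal S}\alpha_Q1_Q .
\]
The sets $R_Q=Q\setminus\bigcup\ch(Q)$, $Q\in\mathcal S$, are disjoint, and $|R_Q|\ge|Q|/2$.

Apply \eqref{e.Aq} to $1_{R_Q}$ and to $|f|^\sigma$. This yields
\[
w(Q)\le Cw(R_Q),\qquad\alpha_Q\le C\inf_QF,\qquad\text{where }F=(M_w|f|^{\sigma q})^{1/(\sigma q)}.
\]
Consequently, for $g\ge0$,
\[
\int Vf\,g\,w\le C\sum_{Q\in\mathcal S}w(R_Q)\,\inf_QF\,\inf_QM_wg\le C\int F\,(M_wg)\,w .
\]
By H\"older's inequality and the maximal theorem, with exponents $p/(\sigma q)>1$ and $p'$, the last integral is at most $C\|f\|_{L^p(w)}\|g\|_{L^{p'}(w)}$. This proves \eqref{e.main}.
\end{proof}

\section{Decomposition of the partial sums}\label{s.decomp}

No weights appear from here on, and constants depend only on $r$ and $\sigma$. Fix $f\in L^\sigma$, and let
\[
G=\{x:\langle|f|^\sigma\rangle_I\le1\text{ for every dyadic }I\ni x\}.
\]
The maximal theorem gives $|G^c|\le\|f\|_\sigma^\sigma$. By \eqref{e.block}, $|f_\omega|\le1$ on $G$ for every block $\omega$.

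\subsection{Layers}
For a block $\omega$ define
\[
m_\omega(x)=\max\{|f_\theta(x)|:\theta\subsetneq\omega\text{ a block}\},
\]
with $m_\omega=0$ if $\omega$ has order $0$. This quantity increases with $\omega$. Because the inclusion is strict, \emph{$m_\omega$ is $\F_{j-1}$-measurable when $\omega$ has order $j\ge1$.}

By the binary expansion of $N$, the set $\{0,\dots,N-1\}$ is the disjoint union of the blocks $\omega^-$ for which $N\in\omega^+$. Thus $s_N=\sum_{\omega:N\in\omega^+}f_{\omega^-}$. For $\lambda\in\{\frac12,\frac14,\frac18,\dots\}$ define the layer
\begin{equation}\label{e.layer}
s_N^\lambda=\sum_{\omega:\,N\in\omega^+}f_{\omega^-}\,1_{\{\lambda<m_\omega\le2\lambda\}}.
\end{equation}
Since $|f_{\omega^-}|\le m_\omega\le1$ on $G$, we have
\begin{equation}\label{e.sum}
s_N=\sum_\lambda s_N^\lambda\quad\text{on }G.
\end{equation}

\subsection{Tile selection}
A \emph{tile} is a pair $(I,\omega)$, where $\omega$ is a block of some order $j$ and $I$ is a dyadic interval of length $2^{-j}$. Both $|f_\omega|$ and $m_\omega$ are constant on $I$. Let $\Tiles_\lambda$ be the set of tiles such that
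\[
I\cap G\ne\emptyset\qquad\text{and}\qquad m_\omega\le\lambda<|f_\omega|\ \text{ on }I.
\]
For $x\in G$, the tiles of $\Tiles_\lambda$ with $x\in I$ correspond exactly to the minimal blocks $\omega$ with $|f_\omega(x)|>\lambda$.

\begin{lemma}\label{l.count}
We have $\sum_{(I,\omega)\in\Tiles_\lambda}|I|\le(2/\lambda)^{\sigma'}\|f\|_\sigma^\sigma$.
\end{lemma}

\begin{proof}
Let $(I,\omega)$ and $(I',\omega')$ be distinct tiles in $\Tiles_\lambda$. If $I$ meets $I'$, then $\omega\ne\omega'$, and by minimality neither block contains the other. So either the intervals or the blocks are disjoint. It follows that the functions $|I|^{-1/2}1_IW_{\min\omega}$ are orthonormal.

Put $H=(2/\lambda)^{1/(\sigma-1)}$ and $g=f1_{\{|f|\le H\}}$. For $(I,\omega)\in\Tiles_\lambda$, the interval $I$ meets $G$, so
\[
\langle|f-g|\rangle_I\le H^{1-\sigma}\langle|f|^\sigma\rangle_I\le\lambda/2 .
\]
Hence $|\langle W_{\min\omega}\,g\rangle_I|\ge\lambda/2$, and Bessel's inequality gives
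\[
(\lambda/2)^2\sum_{(I,\omega)\in\Tiles_\lambda}|I|\le\|g\|_2^2\le H^{2-\sigma}\|f\|_\sigma^\sigma .
\]
It remains to note that $2+(2-\sigma)/(\sigma-1)=\sigma'$.
\end{proof}

\section{The layer estimate}

\begin{lemma}\label{l.layer}
We have $\displaystyle\int_G(\var s^\lambda)^r\le C\lambda^r\sum_{(I,\omega)\in\Tiles_\lambda}|I|$.
\end{lemma}

\begin{proof}
\emph{Step 1: the martingales of a tile.}
Fix $P=(I,\omega)\in\Tiles_\lambda$. Let $a$ be the order of $\omega$ and let $\xi=\min\omega$. For $a\le j\le n$, let $\omega_j$ be the block of order $j$ containing $\xi$. By \eqref{e.block},
\[
X_j=W_\xi f_{\omega_j}=\E_j(W_\xi f),\qquad a\le j\le n,
\]
is a martingale on $I$ with normalized Lebesgue measure. Let $\tau(x)$ be the largest $j\in[a,n]$ with $m_{\omega_j}(x)\le2\lambda$; the value $j=a$ always qualifies. For $j>a$, the set $\{\tau\ge j\}=\{m_{\omega_j}\le2\lambda\}$ is $\F_{j-1}$-measurable. Therefore
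\[
D_j=X_{\min(j,\tau)}-X_a,\qquad Y_j=\sum_{\substack{a<i\le j\\ \xi\in\omega_i^+}}(D_i-D_{i-1})
\]
are martingales. If $\tau=a$, they vanish. If $\tau>a$, then
\begin{equation}\label{e.bounded}
|X_j|\le m_{\omega_\tau}\le2\lambda\quad(a\le j<\tau),\qquad|X_\tau|\le2m_{\omega_\tau}\le4\lambda .
\end{equation}
So $|D_j|\le6\lambda$ in all cases. Put $U_P=\lambda+\var D+\var Y$. Lemma~\ref{l.lep} below, applied to $D/(6\lambda)$, gives
\begin{equation}\label{e.UP}
\int_IU_P^r\le C\lambda^r|I|.
\end{equation}
It now suffices to prove the pointwise bound
\begin{equation}\label{e.pointwise}
(\var s^\lambda(x))^r\le C\sum_{P=(I,\omega)\in\Tiles_\lambda}1_I(x)U_P(x)^r,\qquad x\in G.
\end{equation}
Fix $x\in G$. All functions below are evaluated at $x$.

\smallskip
\emph{Step 2: cutting the frequency axis.}
Let $\Xi$ be the set of points $\min\omega$, where $(I,\omega)\in\Tiles_\lambda$ and $x\in I$. These blocks are disjoint, so each $\xi\in\Xi$ comes from exactly one tile. A block $\theta$ with $m_\theta>\lambda$ contains a minimal block with $|f_\omega|>\lambda$, and hence meets $\Xi$. In particular $s^\lambda=0$ if $\Xi$ is empty, and we may assume that it is not.

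For each pair of consecutive points of $\Xi$, take the smallest block containing both, and cut $\Omega$ between the two halves of that block. The cut separates the two points, and any block with elements on both sides of the cut contains both points. The cuts divide $\Omega$ into intervals $J_\xi$, $\xi\in\Xi$, with $J_\xi\cap\Xi=\{\xi\}$. Moreover,
\begin{equation}\label{e.cell}
\text{a block that meets both $J_\xi$ and $\Xi$ contains $\xi$.}
\end{equation}
Indeed, such a block either lies inside $J_\xi$ or crosses one of the cuts bounding $J_\xi$.

\smallskip
\emph{Step 3: on $J_\xi$ the layer involves only one tile.}
Let $P=(I,\omega)$ be the tile that gives $\xi$, with the notation of Step~1, and let $N\in J_\xi$. A block contributing to $s_N^\lambda$ contains $N$ and meets $\Xi$, so it contains $\xi$ by \eqref{e.cell}. It is not contained in $\omega$, because $m_\omega\le\lambda$. So it is one of the $\omega_i$ with $i>a$. All of these satisfy $m_{\omega_i}\ge|f_\omega|>\lambda$, and \eqref{e.layer} becomes
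\[
s_N^\lambda=\sum_{\substack{a<i\le\tau\\ N\in\omega_i^+}}f_{\omega_i^-}.
\]
Let $j=j(N)$ be the least index $j\ge a$ with $N\in\omega_j$. Terms with $i<j$ are absent. For $i>j$, the points $N$ and $\xi$ lie in the same half of $\omega_i$; if it is the upper half, then $f_{\omega_i^-}=W_\xi(X_i-X_{i-1})$. For $i=j>a$ they lie in different halves. Then $N\in\omega_j^+$ exactly when $N>\xi$, and in that case $f_{\omega_j^-}=W_\xi X_{j-1}$. Altogether,
\begin{equation}\label{e.path}
W_\xi s_N^\lambda=Y_n-Y_{j(N)}+1_{\{N>\xi\}}Z_{j(N)},
\end{equation}
where $Z_j=X_{j-1}$ for $a<j\le\tau$, and $Z_j=0$ otherwise.

By \eqref{e.bounded}, $\max_j|Z_j|\le2\lambda$ and $\var Z\le\var D+4\lambda$. The function $j(N)$ is monotone on each of the intervals $J_\xi\cap\{N\le\xi\}$ and $J_\xi\cap\{N>\xi\}$. If $J$ is either of them, and is nonempty, \eqref{e.path} gives
\[
\|s^\lambda\|_J\le2\var Y+\var D+6\lambda\le6U_P .
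\]
As $\xi$ runs over $\Xi$ these intervals partition $\Omega$, so Lemma~\ref{l.glue} yields \eqref{e.pointwise}.
\end{proof}

\section{A L\'epingle inequality for bounded martingales}

\begin{lemma}\label{l.lep}
Let $2<r<\infty$. Let $(D_j)_{j=0}^L$ be a martingale with $D_0=0$, $|D_j|\le1$ and differences $d_j$. Let $Y_j=\sum_{i\le j}\epsilon_id_i$ with constants $\epsilon_i\in\{0,1\}$. Then $\E(\var Y)^r\le C_r$.
\end{lemma}

\begin{proof}
Fix $t>0$. Put $\rho_0=0$, and let $\rho_k$ be the first time $j>\rho_{k-1}$ with $|Y_j-Y_{\rho_{k-1}}|\ge t$, or $\infty$ if there is none. Let $\nu_t$ be the number of finite $\rho_k$ with $k\ge1$. By orthogonality of martingale differences,
\[
t^2\,\Prob(\nu_t\ge k)\le\E\sum_{\rho_{k-1}<i\le\min(\rho_k,L)}|d_i|^2 .
\]
Summed over $k$, the right side is at most $\E|D_L|^2\le1$. For a single $k$, it is at most
\[
\E\bigl[1_{\{\rho_{k-1}<\infty\}}(|D_L|^2-|D_{\rho_{k-1}}|^2)\bigr]\le\Prob(\nu_t\ge k-1).
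\]
Hence
\begin{equation}\label{e.jumps}
\E\nu_t\le t^{-2}\quad(t>0),\qquad\Prob(\nu_2\ge k)\le4^{-k}\quad(k\ge0).
\end{equation}

Suppose that $(u,v]$ contains exactly $\kappa$ of the times $\rho_k$. Since $|d_i|\le2$, we have $|Y_v-Y_u|<2t+\kappa(t+2)$. Along any increasing sequence of times there are thus at most $\nu_t$ increments of modulus at least $2t$. Taking $t=2$, we see also that an increment of modulus at least $4$ has $\kappa\ge1$ and modulus at most $8\kappa$. The moduli of such increments therefore add up to at most $8\nu_2$. Every other nonzero increment has modulus in $[2t,4t)$ for some $t\in\{1,\frac12,\frac14,\dots\}$. So
\[
(\var Y)^r\le(8\nu_2)^r+\sum_{t=1,\frac12,\frac14,\dots}(4t)^r\nu_t .
\]
Take expectations, and use \eqref{e.jumps} and $r>2$.
\end{proof}

\section{Proof of Proposition~\ref{p.weak}}\label{s.final}

By homogeneity we may take $t=1$. From \eqref{e.sum}, Minkowski's inequality and Lemmas~\ref{l.layer} and~\ref{l.count},
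\[
\|Vf\|_{L^r(G)}\le\sum_\lambda\|\var s^\lambda\|_{L^r(G)}\le C\|f\|_\sigma^{\sigma/r}\sum_{\lambda=\frac12,\frac14,\dots}\lambda^{1-\sigma'/r}.
\]
The series converges, since $\sigma>r'$ means $\sigma'<r$. Therefore
\[
|\{Vf>1\}|\le|G^c|+\int_G(Vf)^r\le C\|f\|_\sigma^\sigma .
\]
This proves Proposition~\ref{p.weak}, and with it Theorems~\ref{t.main} and~\ref{t.DL}. \qed

\begin{thebibliography}{99}

\bibitem{BM} C. Benea and C. Muscalu, \emph{Sparse domination via the helicoidal method}, arXiv:1707.05484.

\bibitem{Bil} P. Billard, \emph{Sur la convergence presque partout des s\'eries de Fourier-Walsh des fonctions de l'espace $L^2(0,1)$}, Studia Math. \textbf{28} (1966/67), 363--388.

\bibitem{Bou} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{Car} L. Carleson, \emph{On convergence and growth of partial sums of Fourier series}, Acta Math. \textbf{116} (1966), 135--157.

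\bibitem{CJOW} J. Chang, Y. Jiao, A. Os\c{e}kowski and L. Wu, \emph{A variation norm Carleson theorem for Walsh--Fourier series in UMD spaces}, arXiv:2611.40923.

\bibitem{DLTT} C. Demeter, M. Lacey, T. Tao and C. Thiele, \emph{The Walsh model for $M_2^*$ Carleson}, arXiv:0712.1295.

\bibitem{DDU} F. Di Plinio, Y. Do and G. Uraltsev, \emph{Positive sparse domination of variational Carleson operators}, arXiv:1612.03028.

\bibitem{DL} Y. Do and M. Lacey, \emph{Weighted bounds for variational Walsh--Fourier series}, arXiv:1112.1744.

\bibitem{Hun} R. A. Hunt, \emph{Almost everywhere convergence of Walsh--Fourier series of $L^2$ functions}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, 655--661.

\bibitem{HY} R. A. Hunt and W.-S. Young, \emph{A weighted norm inequality for Fourier series}, Bull. Amer. Math. Soc. \textbf{80} (1974), 274--277.

\bibitem{HLP} T. Hyt\"onen, M. Lacey and I. Parissis, \emph{A variation norm Carleson theorem for vector-valued Walsh--Fourier series}, Rev. Mat. Iberoam. \textbf{30} (2014), 979--1014.

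\bibitem{JSW} R. L. Jones, A. Seeger and J. Wright, \emph{Strong variational and jump inequalities in harmonic analysis}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6711--6742.

\bibitem{Lac} M. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{Lep} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete \textbf{36} (1976), 295--316.

\bibitem{Ler} A. K. Lerner, \emph{On pointwise estimates involving sparse operators}, New York J. Math. \textbf{22} (2016), 341--349.

\bibitem{Muc} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{Obe} R. Oberlin, \emph{Bounds on the Walsh model for $M^{q,*}$ Carleson and related operators}, Rev. Mat. Iberoam. \textbf{29} (2013), 829--857.

\bibitem{OSTTW} R. Oberlin, A. Seeger, T. Tao, C. Thiele and J. Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

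\bibitem{PX} G. Pisier and Q. Xu, \emph{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

\bibitem{Sjo} P. Sj\"olin, \emph{An inequality of Paley and convergence a.e. of Walsh--Fourier series}, Ark. Mat. \textbf{7} (1969), 551--570.

\bibitem{Thi} C. Thiele, \emph{The quartile operator and pointwise convergence of Walsh series}, Trans. Amer. Math. Soc. \textbf{352} (2000), 5745--5766.

\end{thebibliography}

\end{document}
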